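\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\begin{document}

\title{Quantum mechanics from variety with two-body forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smolin has proposed that quantum mechanics describes a real ensemble of $N$ similar systems whose interaction maximizes their variety. We give a version of this proposal that can be proved.

Each member of the ensemble has a position and one internal vector. The Hamiltonian is a sum of fixed one-body and two-body terms, with no density estimate and no cutoff that shrinks with $N$. In every dimension, on Euclidean space or the torus, the members converge to the Bohmian trajectories of any regular Schr\"odinger solution without nodes, even when their initial positions are drawn at random from $|\psi|^2$. On the torus the error is $O(N^{-1/2})$ for ordered ensembles, and for random ones the exponent is as close to $1/2$ as desired if the interaction is smooth enough.

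The internal vector cannot simply be dropped. For independently drawn members with positions only, no potential involving a bounded number of members at a time has the quantum energy as its limit. This excludes the original three-body variety.

We also obtain the exact $1/N$ correction to the ground state energy on the torus.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

This paper derives the Schr\"odinger equation from a classical system with two-body forces. It rests on three ideas, the first two of which are Smolin's.

The first is that a quantum state describes $N$ systems which all exist and act on one another \cite{RE}. The second is that their potential energy is minus their {\it variety}, the sum over pairs of the squared difference between their {\it views} \cite{BS,Smolin}. It is argued in \cite{Smolin}, and again in \cite{Views}, that at large $N$ this energy becomes $\hbar^2/8$ times the Fisher information
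\begin{equation}
I[\rho]=\int \frac{|\nabla\rho|^2}{\rho},
\end{equation}
whose variation is Bohm's quantum potential. That argument is formal. It replaces sums by integrals inside the action, with a cutoff and a normalization that depend on the unknown density, and it gives no estimate on the motion of the members.

The theory of many interacting worlds \cite{HDW} is a close relative. Its forces are built from nearest neighbours on a line. In higher dimensions triangulations and smoothed densities have been used \cite{HHWD,FHT}. The convergence theorems known to us concern stationary configurations in special potentials \cite{ML,MS,LS}. Heim \cite{Heim} considers the smooth limit of a Newtonian chain. Wang \cite{Wang} learns the quantum force with a neural network, and shows that a minimizer of zero loss recovers the Schr\"odinger solution. In all these approaches one must somehow produce the $1/\rho$ in $I[\rho]$.

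The third idea removes that need. Give each member a vector $\sigma$ with energy $\frac12|\sigma|^2$, and require that on average $\rho\sigma=\frac\hbar2\nabla\rho$. The energy per member is then $\frac{\hbar^2}{8}I[\rho]$. The requirement is {\it linear} in the ensemble, so the square of its violation is a pair interaction. That interaction turns out to be minus a variety. Its strength per member grows in proportion to $N$, so a large ensemble enforces the requirement without any tuning.

Our hypotheses are therefore the following.
\begin{enumerate}
\item Each member has a position and one internal vector, with their conjugate momenta.
\item The view of a member is a field on configuration space, fixed by its own position and internal vector.
\item The members interact in pairs, through minus the variety of these views.
\end{enumerate}

The main result, Theorem \ref{main}, is that the solutions of this system converge to Bohmian trajectories, so that the density and current of the ensemble converge to those of the Schr\"odinger equation. The wave function must have no nodes during the time considered. To our knowledge this is the first such theorem for an ensemble with pair interactions, and the first in every dimension for a potential that is independent of $N$.

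A second result, Theorem \ref{nogo}, shows that the original variety cannot do this job for independently drawn members. Neither can any other potential of bounded order in the positions alone. A third, Theorem \ref{ground}, gives the leading departure from quantum mechanics in the ground state, with its coefficient.

Section 2 defines the model and explains why the internal vector is needed. Section 3 contains the derivation. Section 4 treats effects of finite $N$, section 5 the limitations, and section 6 the sources of the construction.

\section{The dynamics of pairwise variety}

The configuration space $\Omega$ is $\mathbb R^d$ or the unit torus $\mathbb T^d$. We set the mass to one and write $b=\hbar/2$. Member $k$ has a position $x_k\in\Omega$ and an internal vector $\sigma_k\in\mathbb R^d$, with momenta $p_k$ and $\pi_k$. Brackets $\av{\cdot}$ denote the average over the $N$ members, and fields inside brackets are evaluated at the member's position. We write $\mu=\frac1N\sum_k\delta_{x_k}$.

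Fix a length $R$, positive constants $\kappa$ and $m_0$, and an integer $\nu\ge d+3$. Put $A=1-R^2\Delta$, and let $\|f\|_a=\|A^{a/2}f\|_{L^2}$ be the norm of the Sobolev space $H^a$. The inner product of $H^\nu$ is $(\cdot,\cdot)_\nu$. Define
\begin{equation}
g=A^{-\nu/2}\delta_0,\qquad G=g*g=A^{-\nu}\delta_0 .
\end{equation}
These are screened potentials of range $R$. Our choice of $\nu$ gives $H^\nu\subset C^2$, $G\in C^4$ and $\nabla G\in H^{\nu+1}$.

The {\it view} of member $k$ is the vector field
\begin{equation}
\boxed{V_k(z)=\sigma_k\,g(z-x_k)-b\,\nabla g(z-x_k).}
\end{equation}
With $x_{ij}=x_i-x_j$, the overlap of two views is
\begin{equation}
\phi_{ij}=\int V_i\cdot V_j\,dz
=\sigma_i\cdot\sigma_j\,G(x_{ij})-b(\sigma_i-\sigma_j)\cdot\nabla G(x_{ij})-b^2\Delta G(x_{ij}).
\end{equation}
As in \cite{Smolin}, the distinctiveness of two members is ${\cal I}_{ij}=\|V_i-V_j\|_0^2$. We measure it from the value $\phi_{ii}+\phi_{jj}$ that it has when the views do not overlap. The variety is then
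\begin{equation}
{\cal V}=\sum_{i<j}({\cal I}_{ij}-\phi_{ii}-\phi_{jj})=-2\sum_{i<j}\phi_{ij}.
\end{equation}

\subsection{The fundamental dynamics}

Let $U$ be an ordinary potential, smooth and bounded below. The Hamiltonian is
\begin{equation}\label{H}
\boxed{H_N=\sum_k\Big(\frac{|p_k|^2}{2}+U(x_k)+\frac{N|\pi_k|^2}{2m_0}+\frac{|\sigma_k|^2}{2}+\frac\kappa2\phi_{kk}\Big)-\frac\kappa2{\cal V}.}
\end{equation}
Here $\phi_{kk}=G(0)|\sigma_k|^2-b^2\Delta G(0)$ is a one-body term. No term of the potential energy depends on $N$. The internal vector has the small inertia $m=m_0/N$, but this too can be written with fixed terms, since
\[
N\sum_k|\pi_k|^2=\sum_k|\pi_k|^2+\sum_{i<j}\big(|\pi_i|^2+|\pi_j|^2\big).
\]

The members act on each other through the field
\begin{equation}
F=\kappa\sum_j\big[\sigma_jG(\cdot-x_j)-b\nabla G(\cdot-x_j)\big].
\end{equation}
Put $\lambda=\kappa N$ and $\Lambda_kf=\sigma_k\cdot f+b\dv f$. Because $G$ is the Green function of $A^\nu$,
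\begin{equation}\label{key}
\frac1\lambda(F,f)_\nu=\av{\Lambda f}\qquad\text{for every vector field } f\in H^\nu .
\end{equation}
Also $\|F\|_\nu^2=\kappa^2\sum_{i,j}\phi_{ij}$, so that
\begin{equation}\label{QN}
\frac{H_N}{N}=\Big\langle \frac{|p|^2}2+\frac{m|\dot\sigma|^2}2+U\Big\rangle+{\cal Q}_N,\qquad
{\cal Q}_N=\frac12\av{|\sigma|^2}+\frac{\|F\|_\nu^2}{2\lambda}.
\end{equation}
The equations of motion are
\begin{equation}\label{eom}
\dot x_k=p_k,\quad \dot p_k=-\nabla U(x_k)-\nabla(\Lambda_kF)(x_k),\quad m\ddot\sigma_k=-\sigma_k-F(x_k).
\end{equation}
The forces are locally Lipschitz, and conservation of energy bounds $p$, $\sigma$ and $\dot\sigma$. Solutions therefore exist for all time.

For given positions, ${\cal Q}_N$ is a strictly convex quadratic function of the $\sigma_k$. We call its minimizer {\it relaxed}. It satisfies $\sigma_k=-F(x_k)$.

\subsection{Why an internal beable is needed}

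Say that a potential ${\cal U}_N(x_1,\dots,x_N)$ has {\it order} $r$ if it is a sum of terms, each involving at most $r$ members. The terms may depend on $N$ in any way.

Let $\rho_0>0$ be a smooth density with $I[\rho_0]<\infty$. Let $h$ be smooth and non-constant, with $|h|\le1$, $\nabla h$ bounded and $\int h\rho_0=0$. Put $\rho_\alpha=\rho_0(1+\alpha h)$ for $|\alpha|<1$.

\begin{theorem}\label{nogo}
Let ${\cal U}_N$ have fixed order $r\ge1$, with each term integrable when the positions are drawn independently from $\rho_0$. Let $e_N(\alpha)$ be the mean of ${\cal U}_N/N$ when they are drawn independently from $\rho_\alpha$. Then $e_N(\alpha)$ does not converge to $\frac{\hbar^2}8I[\rho_\alpha]$ throughout any interval of $\alpha$. On the torus, with $\rho_0=1$ and $h=\cos2\pi x^1$, we have for every $N$
\begin{equation}\label{gap}
\sup_{|\alpha|<1}\Big|e_N(\alpha)-\frac{\hbar^2}8I[\rho_\alpha]\Big|\ge\frac{\pi\hbar^2}{8r}.
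\end{equation}
\end{theorem}

\begin{proof}
Each term is integrated against at most $r$ factors of $\rho_\alpha$, so $e_N$ is a polynomial of degree at most $r$. By Lagrange interpolation, so is any pointwise limit on an interval. But
\[
I[\rho_\alpha]=I[\rho_0]+c\,\alpha+\alpha^2\int\frac{\rho_0|\nabla h|^2}{1+\alpha h}
\]
for a constant $c$. This is analytic for $|\alpha|<1$, and the coefficient of $\alpha^{2j+2}$ is $\int\rho_0|\nabla h|^2h^{2j}>0$ for every $j$. It is not a polynomial on any interval.

In the example, $\frac{\hbar^2}8I[\rho_\alpha]=\frac{\pi^2\hbar^2}2(1-\sqrt{1-\alpha^2})$. Put $\alpha=\cos\vartheta$. We need the uniform distance from
\[
|\sin\vartheta|=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\cos2j\vartheta}{4j^2-1}
\]
to the trigonometric polynomials of degree $r$. The de la Vall\'ee Poussin operator has norm at most $3$ and fixes these polynomials. It multiplies each Fourier mode by a number in $[0,1]$, which is zero from frequency $2r$ on. Evaluating at $\vartheta=0$, four times the distance is at least $\frac4\pi\sum_{j\ge r}(4j^2-1)^{-1}\ge\frac1{\pi r}$. This gives (\ref{gap}).
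\end{proof}

The variety of \cite{Smolin} has order three, whatever its infrared cutoff and constant prefactor. For $d\ge3$ and bounded $\rho_0$ the theorem applies to it. For $d\le2$ its mean is infinite, because $|x|^{-2}$ is not locally integrable. The factor $1/\rho$ enters the calculation of \cite{Smolin} through a normalization $Z_V$ that depends on $\rho$ and is absent from the Hamiltonian.

Internal variables do not help at order one, since relaxing them leaves a potential of order one. We now show that at order two they suffice.

\section{Derivation of quantum mechanics}

We first show that ${\cal Q}_N$ becomes the quantum energy, and then compare the two motions.

For a normalized solution of $i\hbar\partial_t\psi=(-\frac{\hbar^2}2\Delta+U)\psi$ without zeros, define
\[
\rho=|\psi|^2,\qquad s+iu=\hbar\,\frac{\nabla\psi}{\psi},\qquad D=\partial_t+u\cdot\nabla .
\]
Then $u$ is the Bohmian velocity, $s=b\nabla\log\rho$ is the osmotic velocity, and $Q=-\frac12|s|^2-b\dv s$ is the quantum potential. The Madelung equations are $\partial_t\rho+\dv(\rho u)=0$ and $Du=-\nabla(U+Q)$. Differentiating the first gives
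\begin{equation}\label{Ds}
Ds=-(\nabla u)s-b\nabla\dv u,\qquad (\nabla u)_{ac}=\partial_au_c .
\end{equation}

We call $\psi$ {\it regular} on $[0,T]$ if it is smooth and nowhere zero. On $\mathbb R^d$ we also require that $\int|x|^2\rho(0,x)\,dx<\infty$, and that the following are bounded on $[0,T]\times\mathbb R^d$: the spatial derivatives of $u$ and $s$ of orders $1$ to $\nu+2$, and $D\nabla u$ and $D\nabla\dv u$. Thus $u$ and $s$ grow at most linearly. A single density is regular if it meets the conditions on $\rho$ and $s$.

Gaussian packets in harmonic potentials are regular for every $T$. So is the free two-slit state
\[
\psi\propto e^{-x^2/2z}\cosh(cx/z),\qquad z=1+i\hbar t,\quad c>0 .
\]
It has no real zeros because ${\rm Re}(c/z)>0$, and the higher derivatives of $\log\psi$ decay exponentially.

On $\mathbb R^d$ we need a cutoff, which appears only in the proofs. For $L\ge1$ let $\chi_L(x)=\chi(x/L)$, where $0\le\chi\le1$ is smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put
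\[
\tau_L=\av{|x|^2\,1_{|x|>L}} .
\]
On the torus we take $L=1$, $\chi_L=1$ and $\tau_L=0$. Constants $C$ may depend on $\psi$, $T$ and the fixed parameters of the model, but not on $N$ or $L$. Constants $C_L$ may also depend on $L$.

\subsection{The origin of the quantum potential}

Fix a regular density $\rho$, and define
\[
K=\av{|\sigma-s|^2}+\frac{\|F\|_\nu^2}{\lambda},\qquad
\theta=\frac{d+3}{2\nu}\le\frac12,\qquad \gamma_N=N^{-(\nu-1)/d}\le N^{-1-2/d}.
\]

\begin{proposition}\label{static}
Let the internal vectors be relaxed.

(a) If the positions are drawn independently from $\rho$, then $\E K\to0$ and $\E{\cal Q}_N\to\frac{\hbar^2}8I[\rho]$. On the torus $\E K\le CN^{\theta-1}$.

(b) On the torus there is, for each $N$, an {\rm ordered ensemble} of positions with $\|\mu-\rho\|_{1-\nu}\le C\gamma_N$. For it, $K\le C/N$ and
\begin{equation}\label{corr}
{\cal Q}_N=\frac{\hbar^2}8\Big(I[\rho]-\frac{\|\nabla\log\rho\|_\nu^2}{\kappa N}\Big)+O(N^{-2}+\gamma_N).
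\end{equation}
\end{proposition}

\begin{proof}
Define
\[
\xi(f)=\av{s\cdot f+b\dv f},\qquad \|f\|_*^2=\av{|f|^2}+\frac{\|f\|_\nu^2}\lambda,\qquad \Theta=\sup_{\|f\|_*=1}\xi(f)^2 .
\]
Since $\rho s=b\nabla\rho$, we have $\int\rho\,(s\cdot f+b\dv f)=0$. So $\xi$ is a pure sampling error.

Let $S=\chi_Ls$ and $W=F+S$. Relaxation means $\sigma_k=S(x_k)-W(x_k)$, so (\ref{key}) with $f=W$ gives
\[
\|W\|_*^2=\xi(W)-\av{(s-S)\cdot W}+\frac1\lambda(S,W)_\nu .
\]
Now $\av{|s-S|^2}\le C\tau_L$ and $\|S\|_\nu^2\le CL^{d+2}$. By Cauchy--Schwarz,
\begin{equation}\label{Kbound}
K\le C\big(\Theta+\tau_L+L^{d+2}/N\big).
\end{equation}

(a) Put $a=(d+1)/2$ and $\zeta=\|\mu-\rho\|_{-a}$. The measure $\mu-\rho$ is an average of independent, bounded, centred elements of the Hilbert space $H^{-a}$. The Marcinkiewicz--Zygmund inequality gives $\E\zeta^p\le C_pN^{-p/2}$ for every $p\ge2$.

Let $\|f\|_*=1$ and $f_1=\chi_Lf$, so that $\|f_1\|_\nu^2\le CN$. The density is bounded below on the support of $f_1$, and $H^a$ is an algebra. Therefore, by interpolation,
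\[
\|f_1\|_0^2\le C_L\int\rho|f_1|^2\le C_L\big(1+\zeta\|f_1\|_a^2\big)
\le C_L\big(1+\zeta N^{a/\nu}\|f_1\|_0^{2-2a/\nu}\big).
\]
Young's inequality gives $\|f_1\|_0^2\le C_L(1+N\zeta^{\nu/a})$. Since $\theta=(a+1)/\nu$, a second interpolation gives
\[
\xi(f_1)^2\le C_L\zeta^2\|f_1\|_{a+1}^2\le C_L\zeta^2N^\theta\big(1+N\zeta^{\nu/a}\big).
\]
As $\nu/a\ge2$, the mean of the right side is at most $C_LN^{\theta-1}$.

The remaining functional $f\mapsto\xi((1-\chi_L)f)$ is an average of $N$ independent centred functionals on $H^\nu$, with norms at most $C|x_k|1_{|x_k|>L}$. Its squared norm has mean at most $C\,\E\tau_L/N$. Since $\|f\|_\nu^2\le\lambda$, we obtain
\[
\E\Theta\le C_LN^{\theta-1}+C\,\E\tau_L .
\]
Insert this in (\ref{Kbound}), and let $N\to\infty$ and then $L\to\infty$. This proves the claims about $K$. The claim about ${\cal Q}_N$ follows from
\[
\big|{\cal Q}_N-\tfrac12\av{|s|^2}\big|\le\tfrac12K+\sqrt{K\av{|s|^2}},\qquad \tfrac12\E\av{|s|^2}=\tfrac{\hbar^2}8I[\rho].
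\]

(b) Let $n=\lfloor N^{1/d}\rfloor$ and $v=(1,n,\dots,n^{d-1})$, and take the points $kv/N$ modulo $1$. Their empirical measure has Fourier coefficient $1$ on the lattice $\{j\in\mathbb Z^d: j\cdot v\equiv0 \bmod N\}$ and $0$ elsewhere. If $j$ is in this lattice and $|j|_\infty<n$, then $|j\cdot v|<N$, so $j\cdot v=0$, and successive reduction modulo $n$ gives $j=0$. Summing over the lattice, the $H^{1-\nu}$ distance to the uniform measure is $O(n^{1-\nu})$.

By Moser's theorem \cite{Moser}, a smooth diffeomorphism of the torus carries the uniform measure to $\rho$. The images of our points satisfy $\|\mu-\rho\|_{1-\nu}\le C\gamma_N$. Hence $|\xi(f)|\le C\gamma_N\|f\|_\nu$, so $\Theta\le CN\gamma_N^2$, and (\ref{Kbound}) gives $K\le C/N$.

For any positions and any internal vectors on the torus, expanding the squares and using (\ref{key}) with $f=s$ gives
\begin{equation}\label{square}
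{\cal Q}_N=\av{Q}-\frac{\|s\|_\nu^2}{2\lambda}+{\cal R},\qquad
{\cal R}=\frac12\av{|\sigma-s|^2}+\frac{\|F+s\|_\nu^2}{2\lambda}\ge0 .
\end{equation}
The relaxed vectors minimize ${\cal R}$. Try $\sigma_k=s(x_k)-w(x_k)/\lambda$ with $w=\rho^{-1}A^\nu s$. Then
\[
(F+s,f)_\nu=\lambda\xi(f)-\int w\cdot f\,d(\mu-\rho),
\]
so $\|F+s\|_\nu\le CN\gamma_N$. It follows that
\begin{equation}\label{Rmin}
\min_\sigma{\cal R}\le C(N^{-2}+N\gamma_N^2).
\end{equation}
Finally $\av Q=\int\rho Q+O(\gamma_N)$ and $\int\rho Q=\frac{\hbar^2}8I[\rho]$. This proves (\ref{corr}).
\end{proof}

\subsection{The relative energy}

Now let $\psi$ be regular on $[0,T]$, and consider any solution of (\ref{eom}). Let $X_k(t)$ be the Bohmian trajectory, $\dot X_k=u(t,X_k)$, that starts at $x_k(0)$. From here on $\tau_L$ refers to the initial positions. Fix $L$ with $L^2\le N$, and put
\[
\beta=\tau_L+L^{d+2}/N .
\]

On $\mathbb R^d$ there is an $M\ge1$ with $|X_k(t)|\le M\max(|x_k(0)|,1)$. Let $S=\chi_{2ML}\,s$. Its first and second derivatives are bounded uniformly in $L$, and $|S|\le CL$. Define
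\[
y_k=x_k-X_k,\quad q_k=p_k-u(x_k),\quad \eta_k=\sigma_k-S(x_k),\quad W=F+S,
\]
where on the torus $y_k$ is computed from continuous lifts. The relative energy is
\begin{equation}
\En=\frac12\av{|y|^2+|q|^2+|\eta|^2+m|\dot\sigma|^2}+\frac{\|W\|_\nu^2}{2\lambda}.
\end{equation}

The cutoff produces three error fields,
\begin{gather*}
e_0=s-S,\qquad e_1=\nabla\big(\tfrac12|S|^2+b\dv S+Q\big),\\
e_2=-(\nabla u)S-b\nabla\dv u-DS .
\end{gather*}
All vanish on the torus, the last by (\ref{Ds}). On $\mathbb R^d$ they vanish for $|x|\le2ML$ and are at most $C|x|$ elsewhere. If $|x_k(0)|\le L$ and $|x_k|>2ML$, then $|x_k|\le2|y_k|$. If $|x_k(0)|>L$, then $|x_k|\le M|x_k(0)|+|y_k|$. Hence
\begin{equation}\label{tail}
\av{|e_0|^2+|e_1|^2+|e_2|^2}\le C(\En+\tau_L).
\end{equation}

From (\ref{eom}) and the Madelung equations,
\begin{align}
\dot y_k&=q_k+u(x_k)-u(X_k),\nonumber\\
\dot q_k&=-\nabla\Lambda_kW+(\nabla S)\eta_k-(q_k\cdot\nabla)u+e_1,\nonumber\\
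\dot\eta_k&=\dot\sigma_k-DS-(q_k\cdot\nabla)S,\nonumber\\
m\ddot\sigma_k&=-\eta_k-W(x_k).\label{fast}
\end{align}
Differentiating (\ref{key}) at fixed $f$ and then setting $f=W$ gives
\[
\frac d{dt}\frac{\|W\|_\nu^2}{2\lambda}=\av{\dot\sigma\cdot W+p\cdot\nabla\Lambda W}+\frac1\lambda(\partial_tS,W)_\nu .
\]
In $\dot\En$ the terms $\eta\cdot\dot\sigma$ and $W\cdot\dot\sigma$ cancel. So does $q\cdot\nabla\Lambda W$. Using (\ref{tail}), we are left with
\begin{equation}\label{E1}
\dot\En=\av{u\cdot\nabla\Lambda W}-\av{\eta\cdot DS}+\frac1\lambda(\partial_tS,W)_\nu+O(\En+\beta).
\end{equation}

The first term is the difficult one, because $\En$ controls $W$ only up to a factor $\sqrt N$. Introduce the Lie bracket $[u,W]=(u\cdot\nabla)W-(W\cdot\nabla)u$. Since $\dv[u,W]=u\cdot\nabla\dv W-W\cdot\nabla\dv u$, we have the identity
\begin{equation}\label{Lie}
u\cdot\nabla\Lambda_kW=\Lambda_k[u,W]-Z_k\cdot W,\qquad Z_k=-(\nabla u)\sigma_k-b\nabla\dv u .
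\end{equation}
By (\ref{key}), the average of $\Lambda[u,W]$ is $(F,[u,W])_\nu/\lambda$, which supplies the missing factor $1/N$. This step is legitimate because $W\in H^{\nu+1}$ and, on $\mathbb R^d$, $W$ and its derivatives decay exponentially. In the other term we substitute $-W=\eta_k+m\ddot\sigma_k$ from (\ref{fast}). As $Z_k-DS=-(\nabla u)\eta_k+e_2$, equation (\ref{E1}) becomes
\begin{equation}\label{E2}
\dot\En=m\av{Z\cdot\ddot\sigma}+\frac1\lambda\Big((F,[u,W])_\nu+(\partial_tS,W)_\nu\Big)+O(\En+\beta).
\end{equation}

The product $(f,h)_\nu$ is a positive combination of the integrals $\int\partial^jf\cdot\partial^jh$ with $|j|\le\nu$. Apply the Leibniz rule to
$(f,[u,h])_\nu+([u,f],h)_\nu$. The terms in which $u$ is not differentiated add up to $-\int(\dv u)\,\partial^jf\cdot\partial^jh$. Every other term contains a bounded derivative of $u$ and at most $\nu$ derivatives of each of $f$ and $h$. So
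\[
\big|(f,[u,h])_\nu+([u,f],h)_\nu\big|\le C\|f\|_\nu\|h\|_\nu .
\]
Writing $F=W-S$ and using this with $(f,h)=(W,W)$ and $(S,W)$,
\[
\big|(F,[u,W])_\nu\big|\le C\|W\|_\nu^2+C\big(\|S\|_\nu+\|[u,S]\|_\nu\big)\|W\|_\nu .
\]
The fields $S$, $[u,S]$ and $\partial_tS$ are supported in a ball of radius $CL$. Their derivatives of orders $0$ to $\nu$ are at most $CL$, where for $\partial_tS$ we use (\ref{Ds}). Their squared $H^\nu$ norms are therefore at most $CL^{d+2}$, and (\ref{E2}) reduces to
\begin{equation}\label{E3}
\dot\En=m\av{Z\cdot\ddot\sigma}+O(\En+\beta).
\end{equation}

\subsection{The internal kinetic energy}

The internal vectors may oscillate rapidly, so we do not estimate $\ddot\sigma$. We write instead
\[
m\av{Z\cdot\ddot\sigma}=\dot{\cal B}-m\av{\dot Z\cdot\dot\sigma},\qquad {\cal B}=m\av{Z\cdot\dot\sigma}.
\]
Along the path of a member, fields are differentiated by $D+q_k\cdot\nabla$. Regularity of $\psi$ then gives
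\[
|Z_k|\le C(L+|\eta_k|),\qquad |\dot Z_k|\le C|\dot\sigma_k|+C(1+|q_k|)(L+|\eta_k|).
\]
The first bound shows that, for large $N$,
\begin{equation}\label{B}
|{\cal B}|\le C\sqrt m\,\big(L\sqrt\En+\En\big)\le\tfrac12\En+C\beta .
\end{equation}

Suppose that $\En\le1$. Then $m\max_k|q_k|^2\le2mN\En\le2m_0$. This is where we use the scaling of the inertia. Since also $mL^2\le m_0$,
\[
m\av{(1+|q|)^2(L+|\eta|)^2}\le C(mL^2+\En).
\]
By Cauchy--Schwarz, $m|\av{\dot Z\cdot\dot\sigma}|\le C(\En+\beta)$. Thus, as long as $\En\le1$,
\[
\frac d{dt}(\En-{\cal B})\le C(\En+\beta).
\]
Integrating, and using (\ref{B}) and Gr\"onwall's inequality, we find
\begin{equation}\label{Gron}
\En(t)\le C\big(\En(0)+\beta\big).
\end{equation}
If $\En(0)+\beta$ is small enough, the right side is less than $1$. By continuity, (\ref{Gron}) then holds on all of $[0,T]$.

\subsection{Recovery of quantum mechanics}

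Measure the initial mismatch between the ensemble and the wave function by
\[
\varepsilon_N=\Big(\av{|p-u|^2+m|\dot\sigma|^2}+K\Big)_{t=0}+\inf_{L\ge1}\Big(\tau_L+\frac{L^{d+2}}N\Big).
\]
Call the ensemble {\it prepared} if initially $p_k=u(0,x_k)$, $\dot\sigma_k=0$, and the internal vectors are relaxed. This uses only the positions and the initial velocity field.

\begin{theorem}\label{main}
Let $\psi$ be regular on $[0,T]$, on $\mathbb R^d$ or $\mathbb T^d$, with $d\ge1$. There are constants $c,C>0$, independent of $N$, such that every motion of the Hamiltonian (\ref{H}) with $\varepsilon_N\le c$ satisfies
\begin{equation}\label{result}
\boxed{\sup_{0\le t\le T}\av{|x-X|^2+|p-u(t,x)|^2+|\sigma-s(t,x)|^2}\le C\varepsilon_N .}
\end{equation}
For prepared ensembles the left side of (\ref{result})
\begin{enumerate}
\item[(i)] tends to zero in probability, if the initial positions are drawn independently from $|\psi(0)|^2$;
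\item[(ii)] is $O(N^{-1+(d+3)/2\nu})$ in probability, for such positions on the torus;
\item[(iii)] is $O(1/N)$, for the ordered ensembles on the torus.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $L$ so that $\beta\le2\varepsilon_N$. For small $c$ this forces $N$ to be large and $L^2\le N$. We have $\En(0)\le C(\varepsilon_N+\tau_L+\|S\|_\nu^2/\lambda)\le C\varepsilon_N$. Now (\ref{Gron}), together with the bound (\ref{tail}) on $e_0$, gives (\ref{result}).

For a prepared ensemble, $\varepsilon_N$ is $K$ plus the infimum over $L$. That infimum is $1/N$ on the torus. On $\mathbb R^d$ its mean tends to zero, because $\rho$ has a finite second moment. Statements (i)--(iii) follow from Proposition \ref{static} and Markov's inequality.
\end{proof}

The Bohmian flow carries $\rho(0)$ to $\rho(t)$. For independent initial positions, the $X_k(t)$ are thus independent samples of $|\psi(t)|^2$. By (\ref{result}) and the law of large numbers, for every bounded Lipschitz function $f$ and every $t\le T$,
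\begin{equation}
\av{f(x)}\to\int f|\psi|^2,\qquad \av{f(x)\,p}\to\hbar\int f\,{\rm Im}(\bar\psi\nabla\psi)
\end{equation}
in probability. The limiting density and current determine $\psi(t)$ up to a constant phase. In this sense the ensemble obeys
\[
i\hbar\,\partial_t\psi=\Big(-\frac{\hbar^2}2\Delta+U\Big)\psi .
\]

On the torus the error in these averages is $O(N^{-1/2+(d+3)/4\nu})$ in probability. The exponent is at least $1/4$ in every dimension, and approaches $1/2$ as $\nu$ grows. It cannot exceed $1/2$ for independent samples, by the central limit theorem at $t=0$.

\section{Experimental tests}

The model departs from quantum mechanics at finite $N$, in ways that can be computed.

\begin{itemize}
\item $N=1$. The position decouples from the internal vector and obeys Newton's law in the potential $U$. A system with no copies is classical, as proposed in \cite{Smolin}.

\item $N=2$. In \cite{Smolin} a pair feels no force of variety. Here it does. The relaxed vectors are opposite, and up to a constant they leave the potential
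\[
-\kappa b^2\Delta G(x_{12})-\frac{\kappa^2b^2|\nabla G(x_{12})|^2}{1+\kappa\,(G(0)-G(x_{12}))}.
\]

\item Large $N$. Equation (\ref{corr}) gives a negative, nonlinear correction to the quantum energy. It shifts the lowest level by a definite amount.
\end{itemize}

\begin{theorem}\label{ground}
On the torus, let $E_0$ and $\rho$ be the quantum ground state energy and density. Then
\begin{equation}\label{shift}
\frac{\min H_N}{N}=E_0-\frac{\hbar^2\,\|\nabla\log\rho\|_\nu^2}{8\kappa N}+O(N^{-2}+N\gamma_N^2),
\end{equation}
and the remainder is $o(1/N)$. If $H_N/N$ exceeds the first two terms on the right by $\Gamma$, then for every smooth $h$ and {\rm all} times,
\[
\Big|\av h-\int h\rho\Big|\le C_h\big(\sqrt\Gamma+1/N\big).
\]
\end{theorem}

\begin{proof}
The ground state is smooth and positive, and $U+Q=E_0$. By (\ref{QN}) and (\ref{square}),
\[
\Gamma=\frac{H_N}N-E_0+\frac{\|s\|_\nu^2}{2\lambda}={\cal R}+\frac12\av{|p|^2+m|\dot\sigma|^2}\ge0 .
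\]
An ordered ensemble at rest, with (\ref{Rmin}), gives the matching upper bound in (\ref{shift}).

Next choose a smooth $f$ with $b\dv(\rho f)=\rho\,(h-\int h\rho)$. This is possible because the right side has zero integral. By (\ref{key}),
\[
\av h-\int h\rho=\xi(f)=\frac1\lambda(F,f)_\nu-\av{(\sigma-s)\cdot f}.
\]
The right side is at most $C_h(\sqrt{\cal R}+1/N)$ in size. Finally ${\cal R}\le\Gamma$, and $\Gamma$ is conserved.
\end{proof}

For given $R$ and $\nu$, agreement with a quantum ground state energy therefore places a lower bound on $\kappa N$. We have proved the coefficient of the correction for the energy only, and not for the time-dependent equation.

\section{Comments and objections}

\subsection{Nodes and circulation}

Theorem \ref{main} stops at the first node of $\psi$, where $s$ is singular, and we make no claim beyond that time. The proof never uses the fact that $u$ is a gradient. So the model does not explain the quantization of circulation \cite{Wallstrom}, which here is a condition on the initial velocities.

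\subsection{Long times and large systems}

The constant in (\ref{result}) depends on $T$, $d$ and $\psi$, and may be very large. For fixed $N$, repeated branching can leave too few members in each branch. This is the problem of sparse ontology \cite{HP}, and our theorem does not remove it. The only bound here that is uniform in time is that of Theorem \ref{ground}.

\subsection{The distribution of a single member}

It is conjectured in \cite{Smolin} that the distribution of each member relaxes to $\rho$. For independent initial positions no relaxation is needed in our model. The members are exchangeable, so Theorem \ref{main} shows that the law of each $x_k(t)$ converges to $|\psi(t)|^2$. On the other hand $u=0$ in a ground state, and the same theorem shows that almost all members then barely move in any fixed time. If they relax from given starting points, the time required must diverge with $N$.

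\subsection{The scope of the obstruction}

Theorem \ref{nogo} concerns independent samples and leaves open specially ordered configurations. It does not apply to the potential of \cite{HDW}, since deciding which members are neighbours involves all of them. Our model escapes it in a similar way. Eliminating the $\sigma_k$ means inverting an $N\times N$ matrix, which couples all the positions. The pair forces carry out that inversion dynamically.

\section{Motivations}

The construction combines ideas from several subjects.

\begin{itemize}
\item {\it Variety.} Views, distinctiveness and the use of variety as an energy come from \cite{BS,Smolin}. We have changed the view, and replaced the phase beables of \cite{Smolin} by ordinary momenta and an internal vector. In the limit that vector is Nelson's osmotic velocity \cite{Nelson}.

\item {\it Score estimation.} The overlap $\phi_{ij}$ is the Stein kernel of statistics \cite{LLJ,CSG}, with the score $\nabla\log\rho$ replaced by a dynamical variable. The relaxed vectors are the Stein gradient estimator of Li and Turner \cite{LT}. Convergence rates of the kind in Proposition \ref{static}(a) are known for such estimators \cite{ZSZ}.

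\item {\it Constraints from strong coupling.} Comparing a strongly coupled system with its constrained limit by a relative energy is Brenier's method \cite{Brenier}. It has been used to derive incompressible fluids from Newton's law \cite{HKI,RS}. Relative energies for quantum fluids, including one that treats $s$ as an extra unknown, appear in \cite{GLT,BGL}.

\item {\it Light auxiliary variables.} A continuum approximation of the nonlinear Schr\"odinger equation by an auxiliary field of small inertia is given in \cite{DFG}.
\end{itemize}

What is new here is the finite Hamiltonian (\ref{H}) and the three theorems. The step that makes the dynamics tractable is the identity (\ref{Lie}), used together with the equation of motion of the internal vector.

\section{Conclusions}

A principle of maximal variety does yield the Schr\"odinger equation, away from nodes, once each member of the ensemble carries an internal vector. Fixed two-body interactions then suffice in every dimension. For independently drawn members with positions alone, no bounded order of interaction gives even the correct energy.

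\end{document}
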